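\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Majorization and Joint Distributions in\\ Finite Free Information Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
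\maketitle

\begin{abstract}
We prove that differential operators preserving real-rootedness even out zeros in the sense of majorization: for all $k$ and $m$, the sum of the $k$ smallest distances between zeros that are $m$ places apart cannot decrease. The case $k=m=1$ is a theorem of M.~Riesz. This gives a finite free Young inequality for every exponent, answering a question of Garza-Vargas, Srivastava and Stier. We then construct a joint distribution for the summands of a finite free convolution. It is signed but positive semidefinite, so it is realized by operators on a Hilbert space, where the Jacobians of the root map become conditional expectations. It yields a Stam inequality at each individual root, sharp Stam inequalities in every $\ell^\sigma$ norm, and a Stam inequality for the multiplicative convolution on the circle. Finally, we show that finite free entropy satisfies a data processing inequality when one summand comes from the Laguerre--P\'olya class.
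\end{abstract}

\tableofcontents

\section{Introduction}

Call a constant-coefficient differential operator $T$ a \emph{preserver} in degree $n$ if it maps every real-rooted polynomial of degree at most $n$ to a real-rooted polynomial or to zero. The basic examples are $\partial_x$ and the finite free convolution $p\mapsto p\boxplus_n q$ with a real-rooted $q$. We study two questions, both coming from the work of Garza-Vargas, Srivastava and Stier \cite{GSS26}.
\begin{quote}
{\bf Question 1.} In what sense are the zeros of $Tp$ better spaced than those of $p$?

{\bf Question 2.} Do $p$, $q$ and $p\boxplus_n q$ have a joint distribution?
\end{quote}
The first is the motivating question of \cite{GSS26}. Riesz \cite{Sto25} answered it for the smallest gap. In \cite{GSS26} it is answered for the discriminant and the Coulomb energy, by finite free entropy power and Stam inequalities. That paper asks for the finite versions of Voiculescu's free Young inequality with finite exponent \cite[\S7.1]{GSS26}, which would control the intermediate statistics.

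The second question concerns the foundations of the theory. Blachman's proof of Stam's inequality \cite{Bla65} conditions on the value of a sum, and $\boxplus_n$ is not defined as the law of a sum. The absence of a joint distribution is pointed out in \cite[\S3]{GSS26}, where Jacobians of root maps are used as a substitute for conditional expectations.

We answer both questions. Throughout, $n\ge2$ and $P_\alpha(x):=\prod_i(x-\alpha_i)$. Root vectors are listed in increasing order, and are called \emph{simple} if their entries are distinct.

\begin{definition}[Window counts, score, and local Fisher information]
For a real-rooted $p$, let $N_p(x,L)$ be the number of its zeros in $(x,x+L]$, counted with multiplicity. For simple $\alpha\in\R^n$ put
\[
s_i(\alpha):=\sum_{l\ne i}\frac1{\alpha_i-\alpha_l},\qquad
t_i(\alpha):=\sum_{l\ne i}\frac1{(\alpha_i-\alpha_l)^2},\qquad
e_i(\alpha):=s_i(\alpha)^2+3t_i(\alpha).
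\]
We call $s(\alpha)$ the \emph{score} and $e(\alpha)$ the \emph{local Fisher information}.
\end{definition}

Since $\sum_is_i^2=\sum_it_i$, the average of the $e_i(\alpha)$ is $(n-1)^2\Phi_n(P_\alpha)$, where $\Phi_n(P_\alpha)=\frac{4}{n(n-1)^2}\|s(\alpha)\|_2^2$ is the finite free Fisher information of \cite{GSS26}. The finite free entropy is $\chi_n(p)=\frac1{n(n-1)}\log\Disc p$.

\subsection{Statement of results}

Our answer to Question 1 holds at every scale.

\begin{theorem}[Majorization of spacings]\label{thm:spacing}
Let $p$ be real-rooted of degree $n$, and let $T$ be a preserver in degree $n$ with $Tp\neq0$. Let $\alpha_1\le\dots\le\alpha_n$ and $\gamma_1\le\dots\le\gamma_d$ be the zeros of $p$ and $Tp$.
\begin{enumerate}[(i)]
\item For all $m\ge1$ and $1\le k\le d-m$, the sum of the $k$ smallest of the numbers $\gamma_{i+m}-\gamma_i$ is at least the sum of the $k$ smallest of the numbers $\alpha_{i+m}-\alpha_i$.
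\item For every $L>0$ and every convex nondecreasing $\varphi:[0,\infty)\to\R$ with $\varphi(0)=0$,
\[
\int_\R\varphi\big(N_{Tp}(x,L)\big)\,dx\le\int_\R\varphi\big(N_p(x,L)\big)\,dx.
\]
\item For every convex nonincreasing $V:(0,\infty)\to[0,\infty)$, with $V(0):=V(0+)$,
\[
\sum_{i<j}V(\gamma_j-\gamma_i)\le\sum_{i<j}V(\alpha_j-\alpha_i).
\]
\end{enumerate}
\end{theorem}

Part (iii) includes all Riesz energies $V(y)=y^{-a}$, $a>0$. For part (ii), note that $\rho_{p,L}:=N_p(\cdot,L)/(nL)$ is the density of the zeros of $p$ at resolution $L$. Taking $\varphi(y)=y^\sigma$ settles the problem from \cite[\S7.1]{GSS26}.

\begin{corollary}[Finite free Young inequality]\label{cor:young}
For monic real-rooted $p,q$ of degree $n$, every $L>0$ and every $1\le\sigma\le\infty$,
\[
\|\rho_{p\boxplus_nq,L}\|_\sigma\le\min\big\{\|\rho_{p,L}\|_\sigma,\ \|\rho_{q,L}\|_\sigma\big\}.
\]
\end{corollary}

We turn to Question 2. Let $p=P_\alpha$ and $q=P_\beta$ with $\alpha,\beta$ simple. Then $r:=p\boxplus_nq=P_\gamma$ also has simple roots. Write $p_i:=p/(x-\alpha_i)$ and $q_j:=q/(x-\beta_j)$, and define
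\begin{equation}\label{eq:pi}
\pi_k(i,j):=\frac{(p_i\boxplus_{n-1}q_j)(\gamma_k)}{n\,r'(\gamma_k)}.
\end{equation}
We read $\pi_k$ as the law of the pair $(\alpha_i,\beta_j)$ conditioned on the sum being $\gamma_k$. It can take negative values. For instance, if $p=q=x^2-1$ and $\gamma_k=\sqrt2$, the pair $(-1,-1)$ has mass $(1-\sqrt2)/4$. Nevertheless, all its second moments are those of a Hilbert space.

\begin{theorem}[Joint distribution]\label{thm:joint}
In the above setting the following hold.
\begin{enumerate}[(i)]
\item (Marginals) Each $\pi_k$ has total mass $1$, and
\[
\sum_j\pi_k(i,j)=\frac{\partial\gamma_k}{\partial\alpha_i}>0,\qquad
\sum_i\pi_k(i,j)=\frac{\partial\gamma_k}{\partial\beta_j}>0,\qquad
\frac1n\sum_k\pi_k(i,j)=\frac1{n^2}.
\]
\item (Positivity) For every $k$ and all $f,g\in\R^n$,
\[
\sum_{i,j}\pi_k(i,j)(f_i+g_j)^2\ge0.
\]
Equality holds if and only if $f_i=\ell(\alpha_i)$ and $g_j=-\ell(\gamma_k-\beta_j)$ for an affine function $\ell$.
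\item (Operator model) There are symmetric operators $A,B$ on a finite-dimensional real Hilbert space and a unit vector $\psi$ such that, for all $f,g,h:\R\to\R$,
\[
\langle f(A)\psi,g(B)\psi\rangle=\frac1{n^2}\sum_{i,j}f(\alpha_i)g(\beta_j),\qquad
\langle\psi,h(A+B)\psi\rangle=\frac1n\sum_kh(\gamma_k).
\]
The orthogonal projection of $f(A)\psi$ onto $\{h(A+B)\psi: h\}$ is given by $h(\gamma_k)=\sum_i\frac{\partial\gamma_k}{\partial\alpha_i}f(\alpha_i)$, and likewise for $g(B)\psi$.
\end{enumerate}
\end{theorem}

Part (ii) is the main point. We prove it in \S\ref{sec:joint} by an explicit sum-of-squares recursion, which uses neither hyperbolic convexity nor the Helton--Vinnikov theorem. It allows us to condition on a single root. Write $\E_k$ for the expectation under $\pi_k$.

\begin{theorem}[Local Stam inequality]\label{thm:local}
For simple $\alpha,\beta$ and every $k$,
\begin{equation}\label{eq:local}
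\frac1{e_k(\gamma)}\ge\frac1{\E_k[e(\alpha)]}+\frac1{\E_k[e(\beta)]}.
\end{equation}
If equality holds for one $k$, then $p$ and $q$ are translated and rescaled Hermite polynomials. For such $p,q$ equality holds for all $k$. Moreover, for every $1\le\sigma\le\infty$,
\begin{equation}\label{eq:norm}
\frac1{\|e(\gamma)\|_\sigma}\ge\frac1{\|e(\alpha)\|_\sigma}+\frac1{\|e(\beta)\|_\sigma},
\end{equation}
again with equality for Hermite polynomials.
\end{theorem}

The case $\sigma=1$ of \eqref{eq:norm} is the finite free Stam inequality. The same positivity also applies on the circle. For distinct angles $\alpha_1,\dots,\alpha_n\in\R/2\pi\mathbb Z$ put
\[
s^\circ_i(\alpha):=\sum_{l\ne i}\cot\frac{\alpha_i-\alpha_l}2,\qquad \Phi^\circ(\alpha):=\|s^\circ(\alpha)\|_2^2 .
\]
The finite free multiplicative convolution of the polynomials with zeros $e^{\mathrm i\alpha_i}$ and $e^{\mathrm i\beta_j}$ is $\frac1{n!}\per(z-e^{\mathrm i\alpha_i}e^{\mathrm i\beta_j})$, where $\per$ is the permanent \cite{MSS22}. By Szeg\H o's composition theorem \cite{Sze22}, its zeros $e^{\mathrm i\gamma_k}$ lie on the unit circle.

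\begin{theorem}[Stam inequality on the circle]\label{thm:circle}
If the angles $\alpha_i$ are distinct and the angles $\beta_j$ are distinct, then the angles $\gamma_k$ are distinct and, with $1/0=\infty$,
\[
\frac1{\Phi^\circ(\gamma)}\ge\frac1{\Phi^\circ(\alpha)}+\frac1{\Phi^\circ(\beta)}.
\]
\end{theorem}

Our last result is a finite free form of the data processing inequality $I(X;X+Y+Z)\le I(X;X+Z)$. The Laguerre--P\'olya class consists of the locally uniform limits of real-rooted polynomials. Its elements $\phi$ are the symbols of the operators $\phi(\partial_x)$ that are preservers in every degree \cite[Ch.~VIII]{Lev64}.

\begin{theorem}[Data processing]\label{thm:dpi}
Let $p,h$ be monic real-rooted polynomials of degree $n$, and let $q=\phi(\partial_x)x^n$ with $\phi$ in the Laguerre--P\'olya class and $\phi(0)=1$. Then
\[
\chi_n(p\boxplus_nq\boxplus_nh)+\chi_n(h)\le\chi_n(p\boxplus_nh)+\chi_n(q\boxplus_nh).
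\]
\end{theorem}

\begin{remark}[What remains open]
We have not been able to prove Theorem \ref{thm:dpi} for arbitrary real-rooted $q$. Also, the state in Theorem \ref{thm:joint}(iii) is a vector state, and we do not claim that it can be chosen to be a trace.
\end{remark}

\subsection{Related work}

Riesz's theorem extends to all preservers, and the proof compares $p$ with a translate by interlacing; see \cite{Fis06,KSV11,BKS16}, and \cite{FR05} for entire functions. Our proof of Theorem \ref{thm:spacing} combines that idea with the truncation argument by which Crandall and Tartar \cite{CT80} showed that order-preserving, mass-preserving maps contract $L^1$. Earlier majorization theorems for preservers \cite{BB10,LR18} concern the positions of the zeros and not their spacings. The monotonicity of the discriminant is due to Gribinski \cite{Gri19}.

The equality cases of the global Stam inequality were found in \cite{GSS26} and by Hashemi and Hyun \cite{HH26}. The latter paper also proves strict positivity of the Jacobian entries, and gives a matrix proof of Stam's inequality using a Helton--Vinnikov pencil that depends on the tangent direction. The proof of Stam's inequality produced by OpenAI \cite{OAI26} rests on a different pointwise fact, an averaging identity for the values of $-p/p''$ at the critical points. That identity leads to norm inequalities at the critical points similar in spirit to \eqref{eq:norm}. Hashemi \cite{Has26} showed that a Stam inequality for $\ell^\sigma$ norms of the score alone fails for $\sigma>2$. Kunisky, Spielman and Yu \cite{KSY26} proved a different sum-of-squares inequality for permanents of rank two.

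Theorem \ref{thm:dpi} is modeled on the submodularity of the entropy of sums, which goes back to Kaimanovich and Vershik \cite{KV83}. Leake and Ryder \cite{LR18} proved submodularity of the largest root.

\subsection{Relation to free probability theory}

For free variables, the conditional expectations relating a summand to the sum are described by subordination and by Biane's Markov kernels \cite{Voi93,Bia98}. The marginals of $\pi_k$ play that role here. In the operator model, $\pi_k$ is the Margenau--Hill quasi-distribution \cite{MH61} of $A$ and $B$ in an eigenvector of $A+B$, which accounts for its negative values. In \S\ref{sec:limit} we let $n\to\infty$ in Theorem \ref{thm:spacing} and recover Voiculescu's free Young inequality \cite[Proposition 4.7]{Voi93} for all exponents.

\section{Preliminaries}

\subsection{The finite free convolution}

If $\deg p,\deg q\le n$ and $p=\hat p(\partial_x)x^n$, then $p\boxplus_nq:=\hat p(\partial_x)q$. This operation is bilinear, commutative and associative, and it commutes with $\partial_x$. The definition gives
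\begin{equation}\label{eq:der}
p^{(a+1)}\boxplus_{n-1}q^{(b+1)}=n\,(p\boxplus_nq)^{(a+b+1)}\qquad(a,b\ge0).
\end{equation}
It preserves real-rootedness \cite{Wal22}, and by \cite[Theorem 2.11]{MSS22},
\begin{equation}\label{eq:per}
(P_\alpha\boxplus_nP_\beta)(x)=\frac1{n!}\per(x-\alpha_i-\beta_j)_{i,j}.
\end{equation}

We use the convention $\alpha_i=+\infty$ for $i>n$. Write $\alpha\preceq_m\alpha'$ if $\alpha_i\le\alpha_i'\le\alpha_{i+m}$ for all $i\le n$. Thus $\preceq_1$ is interlacing and $\preceq_n$ is the coordinatewise order. The following facts are in \cite[\S2.4 and \S3.3]{GSS26}.

\begin{proposition}\label{prop:known}
Fix $q=P_\beta$ and let $\Omega(\alpha)$ be the root vector of $P_\alpha\boxplus_nq$.
\begin{enumerate}[(i)]
\item $\Omega(\alpha+c\one)=\Omega(\alpha)+c\one$, and $\sum_k\Omega(\alpha)_k=\sum_i\alpha_i+\sum_j\beta_j$.
\item If $\alpha\preceq_1\alpha'$ then $\Omega(\alpha)\preceq_1\Omega(\alpha')$.
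\item If $\alpha$ is simple, so is $\Omega(\alpha)$. If $\beta$ is also simple, the Jacobian $J$ of $\Omega$ at $\alpha$ is doubly stochastic.
\end{enumerate}
\end{proposition}

With $p=P_\alpha$ and $r=p\boxplus_nq=P_\gamma$, implicit differentiation gives
\begin{equation}\label{eq:jac}
J_{ki}=(p_i\boxplus_nq)(\gamma_k)/r'(\gamma_k).
\end{equation}

\subsection{Polarization}

For a polynomial $F$ of degree at most $m$, let $F[y_1,\dots,y_m]$ be the unique symmetric multi-affine polynomial with $F[x,\dots,x]=F(x)$. Let $y_{-j}$ denote the list $y$ with its $j$-th entry removed. Each of the following is checked by setting the symmetric variables equal.
\begin{enumerate}[(P1)]
\item For $a\in\R^m$ we have $P_a[y_1,\dots,y_m]=\frac1{m!}\per(y_j-a_i)$.
\item $F[y_1,\dots,y_{m-1},z]=(D^{m}_zF)[y_1,\dots,y_{m-1}]$, where $D^m_zF:=F+\frac{z-x}mF'$ is the polar derivative. It has degree at most $m-1$.
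\item If $\deg F\le m-1$, then $F[y_1,\dots,y_m]=\frac1m\sum_jF[y_{-j}]$.
\end{enumerate}

\section{Majorization via interlacing}

For a polynomial $p$ with zeros $\alpha_1\le\dots\le\alpha_n$ define
\[
W_{m,L}(p):=\sum_{i=1}^{n-m}\big(L-(\alpha_{i+m}-\alpha_i)\big)_+ .
\]
All parts of Theorem \ref{thm:spacing} follow from the monotonicity of these quantities.

\begin{lemma}\label{lem:chain}
For every $m\ge1$, the map $\Omega$ preserves the relation $\preceq_m$.
\end{lemma}

\begin{proof}
Let $\alpha\preceq_m\alpha'$ and put $\alpha^{(j)}_i:=\min(\alpha'_i,\alpha_{i+j})$ for $0\le j\le m$. These vectors are ordered, $\alpha^{(0)}=\alpha$ and $\alpha^{(m)}=\alpha'$. Also
\[
\alpha^{(j)}_i\le\alpha^{(j+1)}_i\le\min(\alpha'_{i+1},\alpha_{i+1+j})=\alpha^{(j)}_{i+1},
\]
so $\alpha^{(j)}\preceq_1\alpha^{(j+1)}$. By Proposition \ref{prop:known}(ii), $\Omega(\alpha)$ and $\Omega(\alpha')$ are joined by $m$ interlacing steps. Hence $\Omega(\alpha)\preceq_m\Omega(\alpha')$.
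\end{proof}

\begin{proposition}\label{prop:W}
In the setting of Theorem \ref{thm:spacing}, $W_{m,L}(Tp)\le W_{m,L}(p)$ for all $m\ge1$ and $L>0$.
\end{proposition}

\begin{proof}
First let $Tp=p\boxplus_nq$ with $q$ monic of degree $n$, so that $\gamma=\Omega(\alpha)$. Move each zero to the right by $L$, but stop it at the zero $m$ places ahead:
\[
\tilde\alpha_i:=\min(\alpha_i+L,\ \alpha_{i+m}),\qquad\tilde\gamma:=\Omega(\tilde\alpha).
\]
Then $\alpha\preceq_m\tilde\alpha$ and $\tilde\alpha\preceq_n\alpha+L\one$. Lemma \ref{lem:chain} and translation covariance give $\tilde\gamma_i\le\min(\gamma_i+L,\gamma_{i+m})$. The total displacement is preserved by Proposition \ref{prop:known}(i), so
\[
\sum_{i=1}^n\min(L,\alpha_{i+m}-\alpha_i)=\sum_{i=1}^n(\tilde\alpha_i-\alpha_i)=\sum_{i=1}^n(\tilde\gamma_i-\gamma_i)\le\sum_{i=1}^n\min(L,\gamma_{i+m}-\gamma_i).
\]
Subtracting from $nL$ proves the claim in this case.

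Next, $p-cp'=p\boxplus_nx^{n-1}(x-nc)$. As $c\to+\infty$, one zero of this polynomial tends to $+\infty$ and the others tend to the zeros of $p'$. Hence $W_{m,L}(p')\le W_{m,L}(p)$.

Finally, write a general $T$ as $\phi(\partial_x)\partial_x^j$ with $\phi(0)\ne0$ and $j\le n$. Then $Tx^n$ is real-rooted of degree $n-j$, and $Tp$ is a constant multiple of $p^{(j)}\boxplus_{n-j}Tx^n$. So the two cases above suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spacing}]
(i) The sum of the $k$ smallest entries of a nonnegative vector $y$ with at least $k$ entries is $\sup_{L>0}\{kL-\sum_i(L-y_i)_+\}$. Apply Proposition \ref{prop:W}.

(ii) The number of indices $i$ for which both $\alpha_i$ and $\alpha_{i+m}$ lie in $(x,x+L]$ is $(N_p(x,L)-m)_+$. Integrating in $x$ gives
\[
\int(N_p(x,L)-m)_+\,dx=W_{m,L}(p),\qquad\int N_p(x,L)\,dx=L\deg p.
\]
For integers $N\ge0$ we have
\[
\varphi(N)=\varphi(1)N+\sum_{m\ge1}\big(\varphi(m+1)-2\varphi(m)+\varphi(m-1)\big)(N-m)_+,
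\]
and all the coefficients are nonnegative. Since $\deg Tp\le\deg p$, the claim follows.

(iii) There is a positive measure $\omega$ with $V(y)=V(\infty)+\int(L-y)_+\,d\omega(L)$. Sum Proposition \ref{prop:W} over $m$ and integrate against $\omega$.
\end{proof}

Corollary \ref{cor:young} follows from (ii) and commutativity, with $\sigma=\infty$ obtained as a limit.

\begin{remark}[Multiplicative spacings]
The first case of Proposition \ref{prop:W} uses only that $\Omega$ preserves interlacing, commutes with translations, and changes the sum of the entries by a constant. In logarithmic coordinates, the multiplicative convolution of polynomials with positive roots has these properties (see \cite[Proposition 2.11]{MMP24} for the first). So Theorem \ref{thm:spacing} holds for the logarithms of its zeros. For $k=m=1$ this is the known preservation of the logarithmic mesh; cf.\ \cite{KSV11}.
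\end{remark}

\section{Joint distributions via polar derivatives}\label{sec:joint}

By \eqref{eq:per}, $\gamma_k$ is a root of $p\boxplus_nq$ exactly when a permanent of the form $\per(b_j-a_i)$ vanishes. Theorem \ref{thm:joint} is a statement about the cofactors of such a permanent.

\begin{proposition}\label{prop:apolar}
Let $n\ge1$, and let each of $a,b\in\R^n$ have distinct entries, in any order. Suppose $\per(b_j-a_i)=0$. Let $c_{ij}$ be the permanent of this matrix with row $i$ and column $j$ deleted, with $c_{11}=1$ if $n=1$. Then $S:=\sum_{i,j}c_{ij}\ne0$, all row and column sums of $(c_{ij}/S)$ are positive, and
\[
Q(f,g):=\frac1S\sum_{i,j}c_{ij}(f_i-g_j)^2\ge0\qquad(f,g\in\R^n).
\]
Equality holds if and only if $f_i=\ell(a_i)$ and $g_j=\ell(b_j)$ for an affine function $\ell$.
\end{proposition}

Expanding the permanent along a row or a column gives
\begin{equation}\label{eq:laplace}
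\sum_jc_{ij}(b_j-a_i)=0\quad\text{for all }i,\qquad\sum_ic_{ij}(b_j-a_i)=0\quad\text{for all }j.
\end{equation}
So adding $(\ell(a),\ell(b))$ to $(f,g)$ does not change $Q$, and the ``if'' part is clear. We prove the rest by induction on $n$. The case $n=1$ is immediate, so let $n\ge2$. Put $p=P_a$. By (P1), after dividing $c$ by $(n-1)!$ we may take $c_{ij}=p_i[b_{-j}]$.

\subsection{A matrix for the polar derivative}

Since the $b_j$ are distinct, we may relabel them so that $z:=b_n$ differs from the mean of $a$. Set
\[
u:=\one/\sqrt n,\qquad\Pi:=I-uu^\top,\qquad M(x):=xI-\diag(a)+(z-x)uu^\top .
\]
The matrix determinant lemma gives $\det M(x)=p+\frac{z-x}np'=D^n_zp$. The number $\kappa:=u^\top M(x)u=z-\frac1n\sum a_i$ is a nonzero constant, and $M'(x)=\Pi$. Taking a Schur complement with respect to $\R u\oplus u^\perp$, we get
\[
\det M(x)=\kappa\,\tilde p(x),
\]
where $\tilde p$ is the characteristic polynomial of a symmetric operator on $u^\perp$. The multiplicity of a root $x$ of $\tilde p$ equals $\dim\ker M(x)$.

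A nonzero vector $w\in\ker M(x)$ satisfies
\begin{equation}\label{eq:null}
(x-a_i)\,w(i)=(x-z)\,(u^\top w)/\sqrt n\qquad(1\le i\le n).
\end{equation}
If $u^\top w=0$, then $w$ would be an eigenvector of $\diag(a)$, hence a multiple of a coordinate vector. This contradicts $u^\top w=0$. So $u^\top w\ne0$, the kernel has dimension at most one, and $\tilde p$ has distinct real roots $\tilde a_1,\dots,\tilde a_{n-1}$. Also $\Pi w\ne0$, because $\kappa\neq0$.

Choose $w_l\in\ker M(\tilde a_l)$ with $\|\Pi w_l\|=1$, and put $m_l:=u^\top w_l\ne0$. The adjugate of $M(\tilde a_l)$ is a multiple of $w_lw_l^\top$. The formula $(\det M)'=\tr(\Pi\adj M)$ identifies the multiple:
\begin{equation}\label{eq:adj}
\adj M(\tilde a_l)=\kappa\,\tilde p'(\tilde a_l)\,w_lw_l^\top .
\end{equation}
By (P2), $\tilde p[b_{-n}]=p[b]/\kappa=0$. So the induction hypothesis applies to $\tilde a$ and $b_{-n}$. Write $\tilde p_l:=\tilde p/(x-\tilde a_l)$, and for $l,j<n$ put
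\[
\tilde c_{lj}:=\tilde p_l[b_{-j,-n}],\qquad\tilde R_l:=\sum_{j<n}\tilde c_{lj},\qquad\tilde S:=\sum_l\tilde R_l .
\]

\subsection{The sum-of-squares recursion}

\begin{lemma}\label{lem:sos}
Let $\theta:=n\kappa/(n-1)$. For $f\in\R^n$ put $D:=\diag(f)$ and $\tilde f_l:=w_l^\top\Pi Dw_l$. Then
\begin{equation}\label{eq:cols}
\sum_ic_{ij}f_i=\theta\sum_l\tilde c_{lj}\tilde f_l\quad(j<n),\qquad
\sum_ic_{in}f_i=\theta\sum_l\tilde R_l\,m_l\,u^\top Dw_l .
\end{equation}
Consequently, for all $g\in\R^n$,
\begin{equation}\label{eq:sos}
\frac1\theta\sum_{i,j}c_{ij}(f_i-g_j)^2=\sum_{l,j<n}\tilde c_{lj}(\tilde f_l-g_j)^2+\sum_{l<n}\tilde R_l\,\big\|Dw_l-\tilde f_l\,\Pi w_l-g_nm_lu\big\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $F:=\sum_if_ip_i$, so that $\sum_ic_{ij}f_i=F[b_{-j}]$. Adding a multiple of $uu^\top$ to a matrix does not change the action of its adjugate on $u$. Hence
\[
u^\top D\adj M(x)\,u=u^\top D\adj(xI-\diag(a))\,u=\tfrac1nF(x).
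\]
The $i$-th diagonal entry of $\adj M$ is $p_i+\frac{z-x}np_i'$, so $\tr(D\adj M)=F+\frac{z-x}nF'$. Subtracting the previous identity,
\[
\tr(\Pi D\adj M(x))=\tfrac{n-1}n\,D_z^{n-1}F(x).
\]
Evaluate both identities at the points $\tilde a_l$ using \eqref{eq:adj}. Lagrange interpolation then gives
\[
D_z^{n-1}F=\theta\sum_l\tilde f_l\,\tilde p_l,\qquad
F=\Big(\sum_if_i\Big)\tilde p+(n-1)\theta\sum_lm_l(u^\top Dw_l)\,\tilde p_l .
\]
For $j<n$, (P2) says that $F[b_{-j}]=(D_z^{n-1}F)[b_{-j,-n}]$. This gives the first formula in \eqref{eq:cols}. For $j=n$, use $\tilde p[b_{-n}]=0$ together with $\tilde p_l[b_{-n}]=\tilde R_l/(n-1)$, which is (P3). This gives the second formula.

Summing \eqref{eq:cols} over all $j$ yields
\begin{equation}\label{eq:rows}
\sum_{i,j}c_{ij}f_i=\theta\sum_l\tilde R_l\,w_l^\top Dw_l .
\end{equation}
Now expand $(f_i-g_j)^2$. Apply \eqref{eq:rows} to the vector $(f_i^2)$, and apply \eqref{eq:cols} to $f$ and to $\one$. The left side of \eqref{eq:sos} becomes
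\[
\sum_l\tilde R_l\big(\|Dw_l\|^2-2g_nm_l\,u^\top Dw_l+g_n^2m_l^2\big)+\sum_{l,j<n}\tilde c_{lj}\big(g_j^2-2g_j\tilde f_l\big).
\]
Since $\Pi w_l$ and $u$ are orthonormal, the squared norm in \eqref{eq:sos} equals
\[
\|Dw_l\|^2-\tilde f_l^{\,2}-2g_nm_l\,u^\top Dw_l+g_n^2m_l^2.
\]
This proves \eqref{eq:sos}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apolar}]
By induction every $\tilde R_l$ has the sign of $\tilde S\neq0$. By \eqref{eq:rows}, $S=\theta\sum_l\tilde R_l\|w_l\|^2$ is nonzero and has the sign of $\theta\tilde S$. So \eqref{eq:sos} and the induction hypothesis give $Q\ge0$. Taking $f=\one$ in \eqref{eq:cols} shows that the column sums of $c/S$ are positive.

There is an index $l_0$ with $\tilde a_{l_0}\ne z$. For $n\ge3$ this holds because the $\tilde a_l$ are distinct, and for $n=2$ because $\tilde a_1=b_1\ne b_2$. By \eqref{eq:null}, $w_{l_0}$ has no zero entry, and $1/w_{l_0}(i)$ is an affine function of $a_i$. By \eqref{eq:rows} the $i$-th row sum of $c$ is $\theta\sum_l\tilde R_lw_l(i)^2$, so the row sums of $c/S$ are positive.

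Suppose that $Q(f,g)=0$. Then \eqref{eq:sos} forces $Dw_{l_0}$ into the span of $w_{l_0}$ and $u$. Dividing entrywise by $w_{l_0}$ shows that $f_i=\ell(a_i)$ with $\ell$ affine. By \eqref{eq:laplace}, $Q(0,g-\ell(b))=Q(f,g)=0$. The column sums of $c/S$ are positive, so $g=\ell(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:joint}}

Fix $k$ and take $a_i=\alpha_i$ and $b_j=\gamma_k-\beta_j$. By \eqref{eq:per}, the cofactors are $c_{ij}=(n-1)!\,(p_i\boxplus_{n-1}q_j)(\gamma_k)$. Differentiating \eqref{eq:per} in $x$, $\alpha_i$ and $\beta_j$ gives
\[
S=n!\,r'(\gamma_k),\qquad
\frac{\partial\gamma_k}{\partial\alpha_i}=\frac1S\sum_jc_{ij},\qquad
\frac{\partial\gamma_k}{\partial\beta_j}=\frac1S\sum_ic_{ij}.
\]
So $\pi_k=c/S$. Proposition \ref{prop:apolar} now gives (ii), and all of (i) except the last identity. That identity follows from Lagrange interpolation, because $p_i\boxplus_{n-1}q_j$ is monic of degree $n-1$.

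We turn to (iii). By (ii) there is a Hilbert space $H_k$ spanned by vectors $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$ such that
\[
\Big\|\sum_if_i\xi_i+\sum_jg_j\eta_j\Big\|^2=\sum_{i,j}\pi_k(i,j)(f_i+g_j)^2 .
\]
The $\xi_i$ are nonzero and mutually orthogonal, and so are the $\eta_j$. Moreover $\langle\xi_i,\eta_j\rangle=\pi_k(i,j)$. The equality cases in (ii) show that $\psi_k:=\sum\xi_i=\sum\eta_j$, which is a unit vector, and that
\[
\sum_i\alpha_i\xi_i+\sum_j\beta_j\eta_j=\gamma_k\psi_k .
\]
Let $A_k\xi_i=\alpha_i\xi_i$, with $A_k=\alpha_1I$ on the orthogonal complement of the $\xi_i$. Define $B_k$ in the same way from the $\eta_j$. Then
\[
(A_k+B_k)\psi_k=\gamma_k\psi_k,\qquad\langle f(A_k)\psi_k,g(B_k)\psi_k\rangle=\sum_{i,j}\pi_k(i,j)f(\alpha_i)g(\beta_j).
\]
Take $A=\bigoplus A_k$, $B=\bigoplus B_k$ and $\psi=n^{-1/2}\bigoplus\psi_k$. The vectors $h(A+B)\psi$ fill the span of the orthonormal vectors $\psi_k$. All the assertions of (iii) now follow from (i). \qed

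\section{Fisher information inequalities}

\subsection{The local Stam inequality}

Variances and covariances under $\pi_k$ are denoted $\Var_k$ and $\Cov_k$. By Theorem \ref{thm:joint}(ii) they satisfy the Cauchy--Schwarz inequality. For the scores they can be computed exactly.

\begin{lemma}\label{lem:moments}
For every $k$ we have
\[
\Cov_k(s(\alpha),s(\beta))=-\tfrac14e_k(\gamma),\qquad
\Var_k(s(\alpha))=\E_k[t(\alpha)]-t_k(\gamma)=\tfrac14\big(\E_k[e(\alpha)]-e_k(\gamma)\big),
\]
and the second formula also holds with $\beta$ in place of $\alpha$.
\end{lemma}

\begin{proof}
If $\deg F\le n-1$, then $F=\sum_i\frac{F(\alpha_i)}{p'(\alpha_i)}p_i$. So \eqref{eq:pi}, bilinearity and \eqref{eq:der} give
\begin{equation}\label{eq:hankel}
\sum_{i,j}\pi_k(i,j)\,\frac{p^{(a+1)}(\alpha_i)}{p'(\alpha_i)}\,\frac{q^{(b+1)}(\beta_j)}{q'(\beta_j)}=\frac{r^{(a+b+1)}(\gamma_k)}{r'(\gamma_k)} .
\end{equation}
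At a simple zero $\alpha_i$ we have $p''/p'=2s_i$ and $p'''/p'=3(s_i^2-t_i)$. Write $s_k,t_k$ for $s_k(\gamma),t_k(\gamma)$. Taking $(a,b)=(1,0)$, $(2,0)$ and $(1,1)$ in \eqref{eq:hankel} gives
\[
\E_k[s(\alpha)]=s_k,\qquad\E_k[s(\alpha)^2-t(\alpha)]=s_k^2-t_k,\qquad\E_k[s(\alpha)s(\beta)]=\tfrac34(s_k^2-t_k).
\]
The first two formulas also hold for $\beta$. The lemma follows, using $e=s^2+3t=4s^2-3(s^2-t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $X=\E_k[e(\alpha)]$ and $Y=\E_k[e(\beta)]$. Cauchy--Schwarz and Lemma \ref{lem:moments} give
\[
(X-e_k(\gamma))(Y-e_k(\gamma))\ge e_k(\gamma)^2 .
\]
This says that $XY\ge e_k(\gamma)(X+Y)$, which is \eqref{eq:local}.

For $\lambda\in[0,1]$ we have $(1/X+1/Y)^{-1}\le\lambda^2X+(1-\lambda)^2Y$. Hence, entrywise,
\[
e(\gamma)\le\lambda^2J_\alpha e(\alpha)+(1-\lambda)^2J_\beta e(\beta),
\]
where $J_\alpha,J_\beta$ are the two Jacobians. They are doubly stochastic, so they contract $\ell^\sigma$. Taking norms and optimizing over $\lambda$ proves \eqref{eq:norm}.

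Suppose that equality holds in \eqref{eq:local} for some $k$. The covariance is nonzero, so there are constants $c\ne0$ and $c'$ with $\E_k[(s(\alpha)+c\,s(\beta)+c')^2]=0$. By Theorem \ref{thm:joint}(ii), $s_i(\alpha)$ is an affine function of $\alpha_i$, and $s_j(\beta)$ is an affine function of $\beta_j$.

We have $\sum_is_i(\alpha)=0$ and $\sum_i\alpha_is_i(\alpha)=\binom n2>0$. So after a translation and a rescaling, $2s_i(\alpha)=\alpha_i$. Then $p''-xp'+np$ has degree less than $n$ and vanishes at all the $\alpha_i$, so it is zero. Thus $p$ is the Hermite polynomial $H_n$. The same argument applies to $q$.

Conversely, the Hermite equation gives $e_i=(p''/p')^2-p'''/p'=n-1$ at every zero of $H_n$. So $e\equiv(n-1)/\tau$ for $e^{-\tau\partial_x^2/2}x^n=\tau^{n/2}H_n(x/\sqrt\tau)$. The parameter $\tau$ is additive under $\boxplus_n$, so equality holds in \eqref{eq:local} and \eqref{eq:norm}.
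\end{proof}

\begin{remark}[A Young inequality with two inputs]
One can also use the Coulomb potentials $t_i$ alone. Write $\E_k[t(\alpha)]=(1+x)t_k(\gamma)$ and $\E_k[t(\beta)]=(1+y)t_k(\gamma)$. Lemma \ref{lem:moments} and $e\ge3t$ give $x,y\ge0$ and $xy\ge\frac9{16}$, whence $\frac1{1+x}+\frac1{1+y}\le\frac87$. The norm argument above then yields
\[
\frac1{\|t(\gamma)\|_\sigma}\ge\frac78\left(\frac1{\|t(\alpha)\|_\sigma}+\frac1{\|t(\beta)\|_\sigma}\right),\qquad1\le\sigma\le\infty .
\]
We do not claim that $7/8$ is optimal.
\end{remark}

\subsection{The circle}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Fix real representatives of the angles and set
\[
P(x):=\prod_i\sin\frac{x-\alpha_i}2,\qquad R(x):=\frac1{n!}\per\Big(\sin\frac{x-\alpha_i-\beta_j}2\Big).
\]
Up to a nonvanishing factor, $R$ is the multiplicative convolution evaluated at $e^{\mathrm ix}$. So its zeros modulo $2\pi$ are the $\gamma_k$. Let $C_{ij}(x)$ be the cofactors of this permanent, and put
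\[
K_{ij}(x):=\frac1{2\,n!}\cos\Big(\frac{x-\alpha_i-\beta_j}2\Big)C_{ij}(x),\qquad\text{so that}\qquad R'=\sum_{i,j}K_{ij}.
\]

\emph{Positivity.} Fix $k$. For a generic $\vartheta$, the numbers $a_i=\tan\frac{\alpha_i-\vartheta}2$ and $b_j=\tan\frac{\gamma_k-\beta_j-\vartheta}2$ are finite. The $a_i$ are distinct, and so are the $b_j$. The subtraction formulas for sine and cosine show that $\per(b_j-a_i)=0$. They also show that $K_{ij}(\gamma_k)$ is a fixed nonzero multiple of $c_{ij}(1+a_ib_j)$, with $c_{ij}$ as in Proposition \ref{prop:apolar}. By \eqref{eq:laplace},
\[
\frac1S\sum_{i,j}c_{ij}(1+a_ib_j)(f_i-g_j)^2=Q(f,g)+Q\big((a_if_i)_i,(b_jg_j)_j\big)\ge0 .
\]
The right side is strictly positive for $f=\one$ and $g=0$. So $R'(\gamma_k)\ne0$, and the $\gamma_k$ are distinct. The signed measure $\pi_k(i,j):=K_{ij}(\gamma_k)/R'(\gamma_k)$ has mass one and satisfies $\E_k[(f_i+g_j)^2]\ge0$. Subtracting a constant from $f$ gives
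\begin{equation}\label{eq:jensen}
\big(\E_k[f_i+g_j]\big)^2\le\E_k[(f_i+g_j)^2].
\end{equation}

\emph{Independence.} The function $K_{ij}/R$ is $2\pi$-periodic, and its residue at $\gamma_k$ is $\pi_k(i,j)$. As $\operatorname{Im}x\to\pm\infty$, all terms of the permanent have the same leading exponential, so $K_{ij}/R\to\mp\mathrm i/(2n)$. By the residue theorem, $\sum_k\pi_k(i,j)$ does not depend on $(i,j)$. Summing over $i,j$ shows that it equals $1/n$.

\emph{Scores.} Let $E_n$ be the space of homogeneous polynomials of degree $n$ in $\cos\frac x2$ and $\sin\frac x2$. On products of elements $\ell_i\in E_1$ define
\[
\Lambda\Big(\prod_i\ell_i\Big)(x):=\frac1{n!}\sum_{\tau\in S_n}\prod_i\ell_i(x-\beta_{\tau(i)}).
\]
This expression is symmetric and multilinear, so it defines a linear map $\Lambda$ on $E_n$. The map commutes with translations, hence with $\partial_x$, and $\Lambda P=R$.

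We have $P''(\alpha_i)/P'(\alpha_i)=s_i^\circ(\alpha)$. An element of $E_n$ vanishing at all the $\alpha_i$ is a multiple of $P$. Therefore
\[
P''=\text{const}\cdot P+\frac12\sum_is_i^\circ(\alpha)\cos\frac{x-\alpha_i}2\prod_{l\ne i}\sin\frac{x-\alpha_l}2 .
\]
Apply $\Lambda$, evaluate at $\gamma_k$, and divide by $R'(\gamma_k)$. This gives $s_k^\circ(\gamma)=\E_k[s^\circ(\alpha)]$. By symmetry, $s_k^\circ(\gamma)=\E_k[s^\circ(\beta)]$ as well.

Finally, take $f=\lambda s^\circ(\alpha)$ and $g=(1-\lambda)s^\circ(\beta)$ in \eqref{eq:jensen}, and sum over $k$. Both vectors have sum zero, so
\[
\Phi^\circ(\gamma)\le\frac1n\sum_{i,j}(f_i+g_j)^2=\lambda^2\Phi^\circ(\alpha)+(1-\lambda)^2\Phi^\circ(\beta).
\]
Optimizing over $\lambda$ finishes the proof.
\end{proof}

\section{Entropy inequalities}

We first express the entropy gained under $1-c\partial_x$ as a product over the new zeros.

\begin{lemma}\label{lem:product}
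Let $h$ be monic of degree $n$ with simple real roots, and let $c\in\R$. Then $G:=h-ch'$ has simple real roots $\delta_l$. The numbers $v_l(h):=h'(\delta_l)/G'(\delta_l)$ are positive, and
\[
\prod_lv_l(h)=\Disc h/\Disc G.
\]
\end{lemma}

\begin{proof}
The polynomial $G=h\boxplus_nx^{n-1}(x-nc)$ is real-rooted. At one of its zeros we have $h=ch'$. So $h'\ne0$ there, and
\[
G'/h'=(h'^2-hh'')/h'^2>0 .
\]
This gives simplicity and positivity. The monic polynomials $G$ and $h$ agree at the zeros of $h'$, so they have the same resultant with $h'$. Thus $\prod_lh'(\delta_l)=(-1)^{\binom n2}\Disc h$. Since $\prod_lG'(\delta_l)=(-1)^{\binom n2}\Disc G$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dpi}]
Put $T=\phi(\partial_x)$. We must show that
\[
\Disc(T(p\boxplus_nh))\Disc(h)\le\Disc(p\boxplus_nh)\Disc(Th).
\]
By continuity we may assume that $p$ and $h$ have simple roots, and that $\phi(y)=\prod_j(1-c_jy)$ is a real-rooted polynomial. The claim is then
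\begin{equation}\label{eq:ratio}
\frac{\Disc(p\boxplus_nh)}{\Disc(T(p\boxplus_nh))}\ge\frac{\Disc h}{\Disc(Th)} .
\end{equation}
Both ratios telescope over the factors of $T$, and each factor commutes with convolution by $p$. So it suffices to treat $T=1-c\partial_x$.

Let $G=Th$, with roots $\delta_l$. By Lagrange interpolation, $h'=\sum_lv_l(h)\,G/(x-\delta_l)$. Convolve this identity with $p$ and evaluate at the roots of $p\boxplus_nG=T(p\boxplus_nh)$. By \eqref{eq:jac},
\[
v(p\boxplus_nh)=J\,v(h),
\]
where $J$ is the Jacobian, at $\delta$, of the root map of convolution with $p$. Since $J$ is doubly stochastic, concavity of the logarithm gives $\prod_lv_l(p\boxplus_nh)\ge\prod_lv_l(h)$. By Lemma \ref{lem:product}, this is \eqref{eq:ratio}.
\end{proof}

\section{Inequalities in the large-$n$ limit}\label{sec:limit}

For a probability measure $\mu$ put $\rho_{\mu,L}(x):=\mu((x,x+L])/L$.

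\begin{corollary}
Let $\mu,\nu$ be compactly supported probability measures on $\R$, and let $\varphi$ and $V$ be as in Theorem \ref{thm:spacing}. Then, for every $L>0$,
\[
\int\varphi(\rho_{\mu\boxplus\nu,L})\,dx\le\int\varphi(\rho_{\mu,L})\,dx,\qquad
\iint V(|x-y|)\,d(\mu\boxplus\nu)^{\otimes2}\le\iint V(|x-y|)\,d\mu^{\otimes2}.
\]
In particular, if $\mu$ has a density $\rho\in L^\sigma$ with $1<\sigma\le\infty$, then $\mu\boxplus\nu$ has a density whose $L^\sigma$ norm is at most $\|\rho\|_\sigma$.
\end{corollary}

\begin{proof}
Choose monic real-rooted polynomials $p_n,q_n$ of degree $n$, with uniformly bounded roots, whose root distributions converge weakly to $\mu$ and $\nu$. By \cite[Corollary 5.5]{AP18}, the root distributions of $p_n\boxplus_nq_n$ converge weakly to $\mu\boxplus\nu$.

For fixed $L$, the functions $\rho_{p_n,L}$ and $\rho_{p_n\boxplus_nq_n,L}$ are uniformly bounded and have uniformly bounded supports. They converge outside a countable set. So the first inequality follows from Theorem \ref{thm:spacing}(ii).

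For $V(y)=(L-y)_+$, the second inequality follows from Theorem \ref{thm:spacing}(iii) and weak convergence. A general $V$ is a constant plus a positive mixture of these functions.

Finally, $\|\rho_{\mu\boxplus\nu,L}\|_\sigma\le\|\rho_{\mu,L}\|_\sigma\le\|\rho\|_\sigma$. As $L\to0$, the measures $\rho_{\mu\boxplus\nu,L}\,dx$ converge weakly to $\mu\boxplus\nu$. Weak-$*$ compactness of balls in $L^\sigma$ gives the last assertion.
\end{proof}

\end{document}
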